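\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\begin{document}

\centerline{\LARGE{\bf Blocking Visibility Among Points In Convex Position}}
\vskip 0.4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we prove that $\Omega(n^{1+\delta})$ points are needed to block all visibilities among any $n$ points in convex position, where $\delta>0$ is an absolute constant. We also construct $n$ points in convex position for which $n^{5/3+o(1)}$ blockers suffice. The previous bounds were $\Omega(n\log n)$ and essentially quadratic. The lower bound is a special case of a property of all point visibility graphs: a set of $N$ points whose visibility graph has clique number $\omega$ contains only $O((\omega N)^{1/(1+\delta)})$ points in convex position.
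\end{abstract}

\section{Introduction}

Visibility graphs record which pairs of geometric objects see each other. In the simplest setting, the same points serve as both objects and obstacles. Let $Q$ be a finite set of points in the plane. Two points of $Q$ are \emph{mutually visible} if the open segment joining them is disjoint from $Q$. Otherwise the pair is \emph{blocked}, and any point of $Q$ on that segment is a \emph{blocker} of the pair. The \emph{point visibility graph} of $Q$ has vertex set $Q$, and its edges are the mutually visible pairs.

Every missing edge needs a blocker, and every blocker is one more vertex. So, counting blockers is basic to understanding these graphs. Ghosh and Roy \cite{GR} prove linear bounds on the number of blockers in their study of the recognition problem, whose complexity was later settled by Cardinal and Hoffmann \cite{CH}. They also realize an arbitrary graph inside a point visibility graph by placing its vertices on a convex polygon and spending one blocker on each non-edge. One may ask how much can be saved when blockers are shared.

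For a set $P$ of $n$ points with no three collinear, let $b(P)$ be the least number of points needed to block all pairs of $P$. A construction of Pach \cite{Pach} gives sets with $b(P)\le n\,e^{O(\sqrt{\log n})}$. The blocking conjecture asserts that $b(P)$ is always superlinear \cite{Mat,PW}; see \cite{DPT,Sob} for linear lower bounds. A companion problem is the big-line-big-clique conjecture of K\'ara, P\'or and Wood \cite{KPW}, which asserts that every large point set has many collinear points or many mutually visible points. The case of four collinear or six visible points is proved in \cite{Bon,Cam}, and the case of sets on a fixed irreducible algebraic curve is proved in \cite{Sar}.

Our subject is points in \emph{convex position}, that is, the vertices of a strictly convex polygon. Let $b_c(n)$ be the minimum of $b(P)$ over such sets of size $n$. It is known that $b_c(n)=\Omega(n\log n)$ \cite{DPT,Mat}. The natural examples suggest that the answer is quadratic (see \cite{DPT,PW}). A convex $n$-gon has $\Omega(n^2)$ distinct midpoints \cite{EFF}, and the regular $n$-gon needs $\Omega(n^2)$ blockers by a theorem of Poonen and Rubinstein \cite{PR}. We know of no earlier bound that separates the exponent of $b_c(n)$ from either $1$ or $2$. We separate it from both:
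\[
\Omega\big(n^{1+1/20000}\big)\ \le\ b_c(n)\ \le\ n^{5/3+o(1)} .
\]
In particular, convex position is polynomially harder to block than general position. The lower bound does not need all pairs to be blocked. We show that if $Q$ has $N$ points, $n$ of them are in convex position, and no $k+1$ of these $n$ points are mutually visible, then $kN=\Omega(n^{1+1/20000})$. No restriction is placed on the collinearities of $Q$.

In Sect.~2, we show that a small set of blockers puts many short tuples of points in perspective. In Sect.~3, we prove that such tuples are almost rigid, and deduce that a large part of the polygon lies on an algebraic curve of bounded degree. In Sect.~4, we treat points on such a curve by comparing three scales, and obtain the lower bound. The construction is given in Sect.~5, and Sect.~6 lists what remains open.

The use of nearby points follows the proximity method of Solymosi and Zahl \cite{SZ}. Infinitesimal motions of configurations with many collinear triples were studied by Dvir, Garg, Oliveira and Solymosi \cite{DGOS}. The closest structural results are those of Elekes and Szab\'o \cite{ES} and of Raz, Sharir and de Zeeuw \cite{RSZ} on collinear triples. They assume that the points lie on algebraic curves of bounded degree, whereas here the curve has to be found.

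\section{Properties of blocked chords}

The following notation is fixed in Sects.~2--4. The set $Q$ has $N$ points, and $P\subseteq Q$ is a set of $n$ points in convex position. The integer $k\ge1$ is such that no $k+1$ points of $P$ are mutually visible in $Q$. We put
\[
K=kN/n ,
\]
so that $K\ge k\geq 1$ and $N\le Kn$. Our aim is to bound $n$ by a power of $K$. The hypothesis passes to subsets of $P$, with the same $Q$ and $k$. Hence, at the cost of at most doubling $K$, we may assume when convenient that $n$ is a power of two.

We order $P$ along the boundary of its convex hull, starting anywhere. A \emph{chord} is an open segment joining two points of $P$.

\begin{lemma}\label{convex}
(i) Two distinct chords with a common point have four distinct endpoints, which alternate in the order of $P$.

(ii) If $p_1<p_2<\dots<p_6$ are points of $P$, then the lines $p_1p_2$, $p_3p_4$ and $p_5p_6$ have no common point in the projective plane.
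\end{lemma}
\begin{proof}
No three points of $P$ are collinear. So, two chords that meet are the diagonals of a convex quadrilateral, which gives (i). The lines in (ii) support the hexagon $p_1\dots p_6$ along pairwise disjoint sides. A common point would therefore lie outside the hexagon. But such a point, finite or infinite, lies on only two supporting lines.
\end{proof}

Let $n\ge s_1\ge\dots\ge s_J\ge L$ be powers of two. Cut $P$ into intervals of $L$ consecutive points, called \emph{cells}. For each $j$, also cut $P$ into intervals of $s_j$ consecutive points, called \emph{$j$-blocks}. These partitions are nested.

Let $t\geq 2$. A tuple $x=(x_1,\dots,x_t)$ is \emph{short} if $x_1<\dots<x_t$ are points of one cell. Each point of $P$ belongs to at most $L^{t-1}$ short tuples. Two short tuples $x$ and $y$ in different cells are \emph{in perspective} if some point of $Q$ lies on all the chords $x_iy_i$. This point is unique, and is called their \emph{centre}. Observe that $x$ and the centre determine $y$. A \emph{star} is a sequence $(x;y^1,\dots,y^J)$ of short tuples such that, for every $j$, the tuples $x$ and $y^j$ are in perspective and lie in the same $j$-block.

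\begin{lemma}\label{stars}
For all $t\geq2$ and $J\geq1$ there is a constant $C_0$ with the following property. If $L\ge C_0K^J$ and $s_J\ge C_0kL$, then the number of stars is at least $n s_1\cdots s_J/(C_0K^J)$.
\end{lemma}
\begin{proof}
Call a point \emph{$j$-poor} if fewer than $s_j/(16Jk)$ of the chords joining it to its own $j$-block are blocked. Select mutually visible points greedily among the $j$-poor points of one $j$-block. The process stops after at most $k$ steps. So, this block has at most $k\,(s_j/(16Jk)+1)\le s_j/(8J)$ such points. Call a point \emph{rich} if it is not $j$-poor for any $j$. At most $n/8$ points are not rich. Hence, at least three quarters of the cells contain $L/2$ or more rich points. For each $j$, a rich point has at least
\[
s_j/(16Jk)-L\ \ge\ s_j/(32Jk)
\]
blocked chords to other cells of its $j$-block.

Assign one blocker to each blocked chord. For a cell $A$, let $E_j(A)$ be the set of pairs $(c,A')$ such that $A'\ne A$ is a cell in the $j$-block of $A$, and $c$ is assigned to a chord between $A$ and $A'$. Fix $c$ and $j$, and consider the chords through $c$ that have both ends in one $j$-block. By Lemma~\ref{convex}(i), they all lie in the same $j$-block, and they can be written as $u_1v_1,\dots,u_mv_m$ with
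\[
u_1<\dots<u_m<v_1<\dots<v_m .
\]
So, they join at most $s_j/L$ unordered pairs of cells. It follows that $\sum_A|E_j(A)|\le 2Ns_j/L$. There are $n/L$ cells, and therefore at least three quarters of them satisfy $|E_j(A)|\le 8JNs_j/n$ for every $j$.

Thus, at least half of the cells have both properties. Let $A$ be one of them. Consider the sequences $(p,q_1,\dots,q_J)$ in which $p\in A$, each $q_j$ lies in another cell of the $j$-block of $A$, and each chord $pq_j$ is blocked. Their number is at least
\[
W=\frac L2\prod_{j=1}^J\frac{s_j}{32Jk}.
\]
Label a sequence by the blockers assigned to the chords $pq_j$ and by the cells of the points $q_j$. The number of labels is at most
\[
\prod_{j=1}^J|E_j(A)|\ \le\ \frac{2W}{L}\,(256J^2K)^J\ \le\ \frac{W}{2t},
\]
provided that $C_0$ is large. Hence, we can form at least $W/(2t)$ disjoint groups, each consisting of $t$ sequences with the same label.

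The points $p$ in a group are distinct, because $p$ and the label determine the sequence. List them in increasing order as $x$, and list the corresponding points $q_j$ as $y^j$. By Lemma~\ref{convex}(i), each $y^j$ is increasing. So, every group gives a star, and different groups give different stars. Summing over $A$, we obtain at least $nW/(4tL)$ stars. Since $k\le K$, the lemma follows.
\end{proof}

\section{Rigidity of tuples in perspective}

In this section, we show that a large part of $P$ lies on an algebraic curve of bounded degree. A subset of a Euclidean space has \emph{bounded complexity} if it is defined by a first order formula over the ordered field $\R$ of bounded length, with arbitrary real parameters. We use two standard consequences of quantifier elimination and cylindrical decomposition \cite[Chap.~2]{BCR}.
\begin{enumerate}
\item[(S1)] A set of bounded complexity is a disjoint union of boundedly many connected analytic manifolds of bounded complexity. For a subset of $\R$, these are points and open intervals.
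\item[(S2)] A subset of $\R^2$ with bounded complexity and empty interior lies in the zero set of a non-zero polynomial of bounded degree.
\end{enumerate}

We take $t=5$. Fix short tuples $y^1,\dots,y^m$, where $m\le28$. Let $S$ be either the whole plane or the zero set of a real polynomial $f$ that is irreducible over $\R$ and has degree at most six. Let $\cC$ be the set of all
\[
(x_1,\dots,x_5,c_1,\dots,c_m)\in(\R^2)^5\times S^m
\]
such that, for all $i$ and $a$, we have $x_i\ne y^a_i$ and
\begin{equation}\label{between}
c_a=\alpha_{ai}\,x_i+(1-\alpha_{ai})\,y_i^a\quad\mbox{for some }\alpha_{ai}\in(0,1).
\end{equation}
Here the points $x_i$ and $c_a$ need not belong to $Q$. An element of $\cC$ is \emph{proper} if $x$ is a short tuple of $P$ and $x,y^1,\dots,y^m$ lie in $m+1$ different cells. The points $c_a$ are then distinct. An element of $\cC$ is \emph{flexible} if it lies on a smooth manifold contained in $\cC$ on which each of the five projections $x_i$ has a differential of rank two at that element.

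\begin{lemma}\label{sard}
There is a non-zero polynomial $g$, of degree bounded by an absolute constant, such that every non-flexible element of $\cC$ satisfies $g(x_i)=0$ for some $i$.
\end{lemma}
\begin{proof}
Decompose $\cC$ by (S1). For each manifold and each $i$, take the image under $x_i$ of the set where the differential of $x_i$ has rank less than two. This image has bounded complexity, and it has measure zero by Sard's theorem. Apply (S2) to each image, and multiply the resulting polynomials.
\end{proof}

We identify a point $(\xi,\eta)$ with the vector $(\xi,\eta,1)$, and write $[u,v,w]$ for the determinant of three vectors. The next lemma is where convexity enters the algebra.

\begin{lemma}\label{ratio}
At a proper element of $\cC$, and for any $i\ne j$, the ratios $\alpha_{ai}/\alpha_{aj}$, $1\le a\le m$, are pairwise distinct.
\end{lemma}
\begin{proof}
By (\ref{between}), the non-zero vector $\alpha_{ai}x_i-\alpha_{aj}x_j$ is a linear combination of $y^a_i$ and $y^a_j$. So, it represents the projective point where the lines $x_ix_j$ and $y^a_iy^a_j$ meet. Equal ratios for two values of $a$ would give three concurrent lines, spanned by pairs from three different cells. This contradicts Lemma~\ref{convex}(ii).
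\end{proof}

Consider an element that is both proper and flexible. Choose two tangent vectors to the manifold at this element, and denote the derivatives along them by a dot and a prime. For a generic choice, $\dot x_i$ and $x_i'$ are linearly independent for all five values of $i$. Define linear maps from $\R^3$ to $\R^2$ by
\[
\Psi_i(w)=\big([\dot x_i,x_i,w],\,[x_i',x_i,w]\big),\qquad
\Phi_a(w)=\big([\dot c_a,w,c_a],\,[c_a',w,c_a]\big).
\]
The vectors $\dot x_i,x_i',x_i$ form a basis. So, $\Psi_i$ is onto and its kernel is spanned by $x_i$. Differentiating (\ref{between}) gives $\dot c_a=\alpha_{ai}\dot x_i+\dot\alpha_{ai}(x_i-y^a_i)$, and likewise for the prime. Since $y_i^a$ lies in the span of $x_i$ and $c_a$, we get
\begin{equation}\label{motion}
\Phi_a(x_i)=\alpha_{ai}\,\Psi_i(c_a).
\end{equation}

For $i\ne j$, define a quadratic form and a linear form by
\[
q_{ij}(w)=\det\big(\Psi_i(w),\Psi_j(w)\big),\qquad l_{ij}(w)=[x_i,x_j,w].
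\]
The form $q_{ij}$ vanishes at $x_i$ and $x_j$. It is not identically zero. Indeed, the coefficient of $\varepsilon$ in $q_{ij}(x_j+\varepsilon w)$ is $\det(\Psi_i(x_j),\Psi_j(w))$, where $\Psi_i(x_j)\ne0$ and $\Psi_j$ is onto. Since no three points of $P$ are collinear, the forms $l_{ij}$ of different unordered pairs are not proportional, and $l_{ij}(c_a)\neq0$ for all $a$.

As $\Phi_a(c_a)=0$, the alternating form $\det(\Phi_a(u),\Phi_a(v))$ equals $\kappa_a[u,v,c_a]$ for some real number $\kappa_a$. Hence, (\ref{motion}) gives
\begin{equation}\label{quad}
\alpha_{ai}\,\alpha_{aj}\,q_{ij}(c_a)=\kappa_a\,l_{ij}(c_a).
\end{equation}

\begin{lemma}\label{sextic}
At a proper flexible element of $\cC$, the points $c_1,\dots,c_m$ lie on a curve of degree at most six.
\end{lemma}
\begin{proof}
For distinct indices $i,j,u,v$, it follows from (\ref{quad}) that the sextic form
\begin{equation}\label{six}
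q_{ij}\,q_{uv}\,l_{iu}\,l_{jv}-q_{iu}\,q_{jv}\,l_{ij}\,l_{uv}
\end{equation}
vanishes at every $c_a$. So, we may assume that all the forms (\ref{six}) are identically zero. Put $r_{ij}=r_{ji}=q_{ij}/l_{ij}$. We claim that $r_{ij}/r_{iu}$ is constant for some distinct $i,j,u$.

Suppose first that every $r_{ij}$ is a polynomial, and hence a non-zero linear form. Since $r_{12}r_{34}=r_{13}r_{24}$, the form $r_{12}$ is proportional to $r_{13}$ or to $r_{24}$. In either case the claim holds.

Otherwise, after renaming the indices, $l_{12}$ does not divide $q_{12}$. The vanishing of (\ref{six}) then shows that $l_{12}$ divides $q_{uv}$ for all distinct $u,v\in\{3,4,5\}$. The quotient is a linear form. It vanishes at $x_u$ and $x_v$, because $q_{uv}$ does and $l_{12}$ does not. So, the quotient is proportional to $l_{uv}$. Thus, $r_{34}$ and $r_{35}$ are both proportional to $l_{12}$, and the claim holds again.

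Take $i,j,u$ as in the claim. Whenever $\kappa_a\ne0$, equation (\ref{quad}) shows that $\alpha_{au}/\alpha_{aj}$ equals the constant $r_{ij}/r_{iu}$. By Lemma~\ref{ratio}, this happens for at most one $a$. All other points $c_a$ lie on the conic $q_{12}=0$. Adding a line gives a curve of degree at most three through all the points.
\end{proof}

\begin{lemma}\label{oncurve}
Let $S$ be the zero set of $f$, and let $m=13$. Then $x_1\in S$ at every proper flexible element of $\cC$.
\end{lemma}
\begin{proof}
Each $c_a$ is confined to a set with empty interior, so $\dot c_a$ and $c_a'$ are linearly dependent. Hence, $\Phi_a$ has rank at most one, and $\kappa_a=0$. By (\ref{quad}), each $q_{ij}$ vanishes at $13$ distinct points of $S$. Regard $f$ as a homogeneous polynomial. By B\'ezout's theorem, $f$ divides every $q_{ij}$. If $f$ has degree two, it is proportional to $q_{12}$, and so $x_1\in S$.

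It remains to exclude the case where $f$ is linear. Let $H\subset\R^3$ be its kernel, and choose $i\ne j$ with $x_i,x_j\notin H$. Both $\Psi_i$ and $\Psi_j$ map $H$ isomorphically onto $\R^2$, and their values are parallel at every vector of $H$. So, $\Psi_j=\lambda\Psi_i$ on $H$ for some constant $\lambda\neq0$. Since $c_a,\dot c_a,c_a'\in H$, the map $\Phi_a$ vanishes on $H$. Thus, $\Phi_a(w)=f(w)z_a$ for some $z_a\in\R^2$. Now (\ref{motion}) reads
\[
f(x_i)z_a=\alpha_{ai}\Psi_i(c_a),\qquad f(x_j)z_a=\lambda\,\alpha_{aj}\Psi_i(c_a),
\]
where $\Psi_i(c_a)\neq 0$. Therefore, $\alpha_{ai}/\alpha_{aj}=\lambda f(x_i)/f(x_j)$ for all $a$, contradicting Lemma~\ref{ratio}.
\end{proof}

\begin{theorem}\label{structure}
There is an absolute constant $D$ such that $\Omega(n/K^{252})$ points of $P$ lie on an algebraic curve of degree at most $D$.
\end{theorem}
\begin{proof}
We may assume that $n$ is a power of two. We may also assume that $n/K^{252}$ exceeds a large constant, since otherwise a line through one point suffices. Apply Lemma~\ref{stars} with $t=5$, $J=1$, $s_1=n$ and $L=\Theta(K)$. It gives $\Omega(n^2/K)$ ordered pairs of short tuples in perspective. The number of short tuples is at most $T=nL^4$.

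Let $h=\varepsilon n/K^5$, where $\varepsilon>0$ is a small constant fixed below. As long as the zero set of some irreducible real polynomial of degree at most six contains $h$ or more of the remaining points of $Q$, set these points aside as one class. This produces at most $N/h\le K^6/\varepsilon$ classes. The set $Q_0$ of points left over has fewer than $6h$ points on any curve of degree at most six. We have two cases.

\textbf{Case 1.} \emph{At least half of the pairs have their centre in $Q_0$.} Keep only these pairs. Their number is $E=\Omega(n^2/K)$, with a constant independent of $\varepsilon$. Put $S=\R^2$ and $m=28$.

\textbf{Case 2.} \emph{Otherwise.} Some class contains the centres of $E=\Omega(\varepsilon n^2/K^7)$ pairs. Keep only these pairs. Let $S$ be the curve of this class, and put $m=13$.

Let $d(x)$ be the number of kept pairs $(x,y)$, and call these tuples $y$ the partners of $x$. The tuples $x$ with $d(x)\ge E/(2T)$ account for at least $E/2$ pairs. For such an $x$, we choose partners $y^1,\dots,y^m$ one after another, in different cells. At each step, this requirement excludes at most $27L^5\le d(x)/4$ partners.

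In Case 1 we impose one more requirement. The polynomials of degree at most six form a space of dimension $28$. Before each step, pick a non-zero one that vanishes at all the centres chosen so far, and require the next centre not to be one of its zeros. Different partners of $x$ have different centres, so this excludes fewer than $6h$ partners. Since $d(x)=\Omega(n/K^5)$, we can fix $\varepsilon$ so that $6h\le d(x)/4$. Each step lowers the dimension of the space of polynomials vanishing at the chosen centres. Hence, the $28$ centres lie on no curve of degree at most six.

In both cases, there are at least $d(x)/2$ choices at each step. So, we obtain at least $(E/4)(E/(4T))^{m-1}$ sequences $(x,y^1,\dots,y^m)$. Averaging as in the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, some $(y^1,\dots,y^m)$ occurs with at least $T\,(E/(4T^2))^m$ tuples $x$. Fix it, and form the set $\cC$. Each of these tuples $x$, with its centres, is a proper element of $\cC$.

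In Case 1, none of these elements is flexible, by Lemma~\ref{sextic}. In Case 2, the flexible ones have $x_1\in S$, by Lemma~\ref{oncurve}. By Lemma~\ref{sard}, a single curve of bounded degree therefore contains a point of each of these tuples. A point lies in at most $L^4$ short tuples, so this curve contains at least $n\,(E/(4T^2))^m$ points of $P$. This number is $\Omega(n/K^{9\cdot28})$ in Case 1 and $\Omega(n/K^{15\cdot13})$ in Case 2.
\end{proof}

\section{A lower bound on the number of blockers}

We now consider points on an algebraic curve of degree at most $D$. Until Theorem~\ref{main}, the constants may depend on $D$. By cylindrical decomposition, such a curve is a union of boundedly many points and open arcs of bounded complexity, where each arc is either straight or the graph of an analytic function with nowhere vanishing second derivative. Let $\gamma$ be an arc of the second kind, ordered from left to right. No three points of $\gamma$ are collinear.

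For triples of points $x$ and $y$, real or complex, put
\[
\beta(x,y)=[\,x_1\times y_1,\ x_2\times y_2,\ x_3\times y_3\,].
\]
If $x_i\neq y_i$ for all $i$, then $\beta(x,y)=0$ exactly when the three lines $x_iy_i$ have a common projective point. In particular, $\beta$ vanishes on triples in perspective. For a set $V$ of triples, let $V^\perp$ be the set of triples $y$ with $\beta(x,y)=0$ for all $x\in V$.

\begin{lemma}\label{touch}
If $x$ and $y$ are increasing triples on $\gamma$ with $x_3=y_1$, then $\beta(x,y)\ne0$.
\end{lemma}
\begin{proof}
The lines $x_1y_1$ and $x_3y_3$ are distinct, and they meet at $x_3$. The line $x_2y_2$ misses this point, because $x_2<x_3<y_2$ are three distinct points of $\gamma$.
\end{proof}

\begin{lemma}\label{mixed}
Let $V$ be any set of triples. In any family of pairwise disjoint closed subarcs of $\gamma$, only $O(1)$ subarcs contain both an increasing triple of $V$ and an increasing triple of $V^\perp$. The bound does not depend on $V$.
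\end{lemma}
\begin{proof}
For a real triple $x$, write $\hat x=x_1\otimes x_2\otimes x_3\in\R^{27}$. Since $\beta$ is linear in each of its six vectors, $\beta(x,y)$ is a bilinear form in $\hat x$ and $\hat y$. Let $U$ be the span of the vectors $\hat x$ over all real triples $x\in V$. Let $U'$ be the subspace of vectors that are orthogonal to $U$ under this form. With $x$ and $y$ ranging over all increasing triples on $\gamma$, define
\[
X=\{x_3:\hat x\in U\},\qquad Y=\{y_1:\hat y\in U'\}.
\]
By Lemma~\ref{touch}, $X$ and $Y$ are disjoint. The space $U$ is defined by at most $27$ linear equations, so $X$ has bounded complexity. By (S1), $X$ has $O(1)$ boundary points in $\gamma$. A subarc as in the statement meets both $X$ and $Y$, and hence contains one of these boundary points.
\end{proof}

\begin{theorem}\label{algebraic}
If $P$ lies on an algebraic curve of degree at most $D$, then $n=O(K^{75})$.
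\end{theorem}
\begin{proof}
A straight arc contains at most two points of $P$. So, changing $n$ and $K$ by constant factors, we may assume that $P$ lies on one arc $\gamma$ as above, and that $n$ is a power of two. We order $P$ along $\gamma$. Being analytic, $\gamma$ lies in an irreducible complex curve $\Gamma$ of degree at most $D$.

Let $A$ be a large constant, and suppose that $n\ge A^3K^{75}$. Apply Lemma~\ref{stars} with $t=J=3$ and with powers of two
\[
L=\Theta(K^3),\qquad s_1=n,\qquad s_2=\Theta(A^2K^{48}),\qquad s_3=\Theta(AK^{21}).
\]
It gives $\Omega(n^2s_2s_3/K^3)$ stars. Here and below, the implied constants do not depend on $A$. We now bound the number of stars from above.

Let $V_0=\Gamma^3$, an irreducible variety of dimension three. Given a star $(x;y^1,y^2,y^3)$, choose successively for $j=1,2,3$ an irreducible component $V_j$ of
\[
V_{j-1}\cap\{z:\beta(z,y^j)=0\}
\]
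that contains $x$. By B\'ezout's inequality, these varieties have bounded degree, and there are only $O(1)$ possibilities for $V_j$ once $y^1,\dots,y^j$ are given. At step $j$, either the dimension drops by one or $y^j\in V_{j-1}^\perp$. The dimension does drop at the first step. This follows from Lemma~\ref{touch}, since some increasing triple on the open arc $\gamma$ ends at $y^1_1$. So, every star is of one of the following three types. In counting them, we use that a block of size $s$ contains at most $sL^2$ short triples.
\begin{enumerate}
\item \emph{The dimension drops at all three steps.} Then $V_3=\{x\}$. There are at most $(nL^2)^2$ choices for $y^1$ and $y^2$. There are at most $s_2L^2$ choices for $y^3$, which lies in the $2$-block of $y^2$. This leaves $O(1)$ choices for $x$. So, there are $O(n^2s_2L^6)$ stars of this type.
\item \emph{We have $y^2\in V_1^\perp$.} Choose $y^1$ and $V_1$ first. The triples $x\in V_1$ and $y^2\in V_1^\perp$ lie in one $2$-block, and Lemma~\ref{mixed} leaves $O(1)$ choices for this block. Then there are at most $(s_2L^2)^2$ choices for $x$ and $y^2$, and at most $s_3L^2$ for $y^3$. So, there are $O(ns_2^2s_3L^8)$ stars of this type.
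\item \emph{We have $y^3\in V_2^\perp$.} Choose $y^1$, $y^2$ and $V_2$ first. Lemma~\ref{mixed} leaves $O(1)$ choices for the $3$-block that contains $x$ and $y^3$. So, there are $O(n^2s_3^2L^8)$ stars of this type.
\end{enumerate}
Dividing the sum of these bounds by $n^2s_2s_3/K^3$, we get
\[
1=O\Big(\frac{K^{21}}{s_3}+\frac{K^{27}s_2}{n}+\frac{K^{27}s_3}{s_2}\Big)=O(1/A).
\]
This is a contradiction when $A$ is large.
\end{proof}

\begin{theorem}\label{main}
Let $Q$ be a set of $N$ points in the plane, and let $P\subseteq Q$ be a set of $n$ points in convex position. If no $k+1$ points of $P$ are mutually visible in $Q$, then
\[
kN=\Omega\big(n^{1+1/20000}\big).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{structure}, a subset of $P$ of size $n'=\Omega(n/K^{252})$ lies on a curve of bounded degree. Its parameter is $K'=kN/n'=O(K^{253})$. Theorem~\ref{algebraic} gives $n'=O(K^{253\cdot75})$. Hence, $n=O(K^{252+253\cdot75})=O(K^{19227})$, and so $K=\Omega(n^{1/20000})$.
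\end{proof}

\begin{corollary}
$b_c(n)=\Omega(n^{1+1/20000})$.
\end{corollary}
\begin{proof}
Let $B$ block all pairs of $P$, where $n\geq3$. The sides of the polygon need different blockers, so $|B|\ge n$. Apply Theorem~\ref{main} with $Q=P\cup B$ and $k=1$.
\end{proof}

\begin{corollary}\label{clique}
Let $Q$ be a set of $N$ points whose visibility graph has clique number $\omega$. Every subset of $Q$ in convex position has size $O((\omega N)^{1-1/20001})$. In particular, if $Q$ is the union of a bounded number of sets in convex position, then $\omega=\Omega(N^{1/20000})$.
\end{corollary}

The square grid has $\omega=4$ \cite{KPW}, and Jarn\'ik's theorem \cite{Jar} bounds its subsets in convex position by $O(N^{1/3})$. Corollary~\ref{clique} shows that a power saving follows from the clique number alone.

\section{Convex polygons with few blockers}

In this section, we place points at rational positions on a parabola, and block most chords by rational points with small denominators. The notation of the earlier sections is no longer in force. For a large integer $M$, let $F$ be the set of reduced fractions $a/b$ with $0<a<b$ and $M/2<b\le M$. Then $|F|=\Theta(M^2)$, and distinct elements of $F$ differ by at least $1/M^2$. The set
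\[
P_M=\{(u,u^2):u\in F\}
\]
is in convex position. The point of $P_M$ with $u=a/b$ has homogeneous coordinates $\mathbf p=(ab,a^2,b^2)$.

Consider the chord given by $a/b<a'/b'$, with endpoints $\mathbf p$ and $\mathbf p'$. Put $\Delta=a'b-ab'$, so that $1\le\Delta\le M^2$. Let $g$ and $h$ be the integers with $gb-ha=1$ and $0<h<b$. Then
\begin{equation}\label{tau}
(a',b')=\tau\,(a,b)+\Delta\,(g,h)
\end{equation}
for some integer $\tau$ coprime to $\Delta$. Hence, $\mathbf p'\equiv\tau^2\mathbf p \pmod\Delta$. We associate with the chord the lattice
\[
\Lambda=\{(r,s)\in\Z^2:\ r+\tau^2s\equiv0 \!\!\pmod\Delta\},
\]
which has determinant $\Delta$. Let $\rho$ be the Euclidean length of a shortest non-zero vector of $\Lambda$. Hermite's inequality gives $\rho^2\le2\Delta/\sqrt3$. We show that chords with small $\rho$ are few, and that the other chords pass through many points with small denominators.

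\begin{lemma}\label{few}
For $1\le R\le M$, at most $R^2M^{2+o(1)}$ chords have $\rho\le R$.
\end{lemma}
\begin{proof}
If $\Delta\le R$, the two fractions differ by at most $4R/M^2$. So, there are $O(RM^2)$ such chords. Now fix $\Delta>R$, and let $d(\Delta)=M^{o(1)}$ be its number of divisors.

We first count the residues $\tau$ modulo $\Delta$ for which $\rho\le R$. A non-zero vector $(r,s)\in\Lambda$ of length at most $R$ has $rs\ne0$. The number $e=\gcd(s,\Delta)$ divides $r$. For each divisor $e$ of $\Delta$, there are thus at most $(2R/e)^2$ possible vectors. Each of them determines $\tau^2$ modulo $\Delta/e$. A unit modulo $\Delta/e$ has at most $2d(\Delta)$ square roots, so each vector allows at most $2e\,d(\Delta)$ residues $\tau$ modulo $\Delta$. In total, there are at most $8R^2d(\Delta)^2$ residues.

Next, fix the residue of $\tau$. By (\ref{tau}),
\[
\Big|\frac hb+\frac\tau\Delta\Big|=\frac{b'}{b\Delta}<\frac2\Delta .
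\]
Since $h/b\in F$, this leaves $O(M^2/\Delta)$ choices for $h/b$. The fraction $h/b$ determines $a/b$. It then determines the integer $\tau$ as well, because $b'=\tau b+\Delta h$ lies in $(M/2,M]$ and $b>M/2$. So, at most $R^2M^{2+o(1)}/\Delta$ chords with this value of $\Delta$ have $\rho\le R$. Summing over $\Delta\le M^2$ proves the lemma.
\end{proof}

\begin{lemma}\label{many}
Every chord contains at least $\Delta/\rho^2$ points $(\xi/z,\eta/z)$ with $\xi,\eta,z\in\Z$ and $1\le z\le10M^2/\rho$.
\end{lemma}
\begin{proof}
The lattice $\Lambda$ lies on lines parallel to its shortest vector, spaced $w=\Delta/\rho$ apart. At least two of these lines pass within distance $w$ of $(3w,3w)$, and one of the two misses the origin. This line meets the disc with centre $(3w,3w)$ and radius $2w$ in a segment of length at least $2\sqrt3\,w$. Since $w/\rho\ge\sqrt3/2$, the segment contains at least $\lfloor2\sqrt3\,w/\rho\rfloor\ge w/\rho=\Delta/\rho^2$ points $(r,s)$ of $\Lambda$. They satisfy $0<r,s\le5w$, and their ratios $r/s$ are distinct. The vectors $(r\mathbf p+s\mathbf p')/\Delta$ are integral, and they represent distinct points of the open chord. Their last coordinates are at most $10wM^2/\Delta=10M^2/\rho$.
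\end{proof}

\begin{theorem}\label{upper}
$b_c(n)\le n^{5/3+o(1)}$.
\end{theorem}
\begin{proof}
It suffices to block $P_M$ with $M^{10/3+o(1)}$ points, since we can then take $M=\Theta(\sqrt n)$ and keep $n$ points of $P_M$. Give every chord with $\rho\le M^{2/3}$ a blocker of its own. By Lemma~\ref{few}, this uses at most $M^{10/3+o(1)}$ points.

Divide the other chords into $O(\log^2M)$ classes by the conditions $R\le\rho<2R$ and $E\le\Delta<2E$, where $R$ and $E$ are powers of two. In a non-empty class, we have $R>M^{2/3}/2$ and $E\le M^2$. Moreover, $E=\Omega(M^{4/3})$ by Hermite's inequality.

Fix a class. The abscissae of the endpoints of any of its chords differ by at most $8E/M^2$. So, all its chords lie in the region
\[
0\le x\le1,\qquad 0<y-x^2\le 16E^2/M^4 .
\]
Let $U$ be the set of points $(\xi/z,\eta/z)$ of this region with $\xi,\eta,z\in\Z$ and $1\le z\le10M^2/R$. Counting $\xi$ and then $\eta$ for each $z$, we get
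\[
|U|\le\sum_{z\le10M^2/R}(z+1)\Big(\frac{16zE^2}{M^4}+1\Big)=O\Big(\frac{M^2E^2}{R^3}+\frac{M^4}{R^2}\Big).
\]
By Lemma~\ref{many}, every chord of the class contains at least $E/(4R^2)$ points of $U$. Hence, for any collection of these chords, some point of $U$ blocks a fraction at least $E/(4R^2|U|)$ of them. There are at most $M^4$ chords. Choosing such points greedily, we block the whole class with
\[
O\Big(\frac{R^2|U|}{E}\log M\Big)=O\Big(\Big(\frac{M^2E}{R}+\frac{M^4}{E}\Big)\log M\Big)=O(M^{10/3}\log M)
\]
points. Summing over the classes completes the proof.
\end{proof}

\section{Concluding remarks}

We have shown that the growth of $b_c(n)$ is polynomially faster than linear and polynomially slower than quadratic. Its true exponent is not determined here. We have made no attempt to optimize the constant $1/20000$, but the method seems far from reaching $5/3$.

Our lower bound says nothing new about arbitrary sets with no three collinear points, and Pach's construction shows that it cannot hold for them. Both parts of Lemma~\ref{convex} are lost in that generality. The first part gives a single order that every blocker respects, which keeps the number of short tuples nearly linear. The second part excludes families of translated tuples, which arise naturally when pairs are blocked by their midpoints. It would be interesting to know whether every set that can be blocked by $n^{1+o(1)}$ points has an additive structure of this kind.

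\end{document}
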